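# Uniform error bounds for the few-to-many crossover of trapped fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local density approximation built on the Gaudin-Yang equation of state is proved to be asymptotically exact for $N$ spin-1/2 fermions in a one-dimensional harmonic trap. The error in the rescaled ground-state energy is at most $CN^{-2/3}$, with one constant $C$ for all couplings, from tightly bound dimers to infinite repulsion. We also obtain uniform bounds for the chemical potential and for single-shot density profiles. For repulsion, the even-odd oscillations of the chemical potential vanish on the scale of the Fermi energy. For attraction, the cost of breaking $k$ pairs, with $N^{1/3}\ll k\ll N$, is set by the bulk gap at the interacting central density. At weak coupling this gap is smaller than the estimate in use by a factor $e^{2/\pi-1}\approx0.70$.

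---

Optical microtraps make it possible to assemble a one-dimensional (1D) Fermi sea atom by atom, and to measure its interaction and pairing energies along the way [1–3]. The uniform two-component gas is solved by the Gaudin-Yang (GY) Bethe ansatz [4–6], but a trap destroys this solution. Large clouds are therefore described by combining the GY equation of state with the local density approximation (LDA) [7,8]. Yang and Ma conjectured that the exact energy, divided by $N^2$, does tend to a function of the scaled coupling alone [9].

The most direct test is that of Grining *et al.* [10], whose coupled cluster calculations reach about 80 atoms, in a window of couplings that narrows with $N$. They found the energy to approach the LDA quickly, and the pairing gap and chemical potential slowly. Later work treated the parity effect at weak coupling [11], gases with more components [12], and the energy to first order in the interaction [13]. Proofs of an LDA exist for repulsive 1D bosons [14] and for Coulomb or smooth short-range forces [15,16]. Recent rigorous work on 1D fermions concerns the dilute untrapped gas [17], or attractions whose range exceeds the interparticle distance [18]. To our knowledge, none of these covers trapped fermions with contact interactions at finite scaled coupling.

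In this work we prove convergence to the LDA, with rates valid for all couplings at once. As in Refs. [14,15], we divide the cloud into boxes and average over their position. The obstacle to a uniform bound is that a wall through a dimer costs the binding energy, which can be arbitrarily large. We avoid it by letting the walls find the empty spaces between atoms. The same device, applied near the edge of the cloud, controls the chemical potential at each individual $N$.

**Model.** In oscillator units, with $V(z)=z^2/2$, the Hamiltonian is

$$
\mathcal H=K+\sum_iV(z_i),\qquad K=\sum_i\frac{p_i^2}{2}+g\sum_{i<j}\delta(z_i-z_j)+N\epsilon_b .\tag{1}
$$

Here $\epsilon_b=g^2/8$ for $g<0$ is the dimer binding energy per atom, and $\epsilon_b=0$ for $g\ge0$. This constant cancels from all the differences that we bound. The scaled coupling is $\gamma=\pi g/\sqrt N$.

Let $E_N$ be the lowest energy over all spin states, and $E_{N,k}$ the lowest with $N_\uparrow-N_\downarrow=2k$. By spin rotation symmetry, $E_{N,k}$ is nondecreasing in $k\ge0$ and $E_N=E_{N,0}$. We take $N$ even, but allow odd $N$ when $g\ge0$. The letters $C,c$ denote positive constants independent of all parameters, and $x\asymp y$ means $cy\le x\le Cy$.

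Let $F(q_\uparrow,q_\downarrow;\ell)$ be the lowest energy of $K$ between hard walls a distance $\ell$ apart. Let $F(q,\ell)$ be its minimum at fixed $q=q_\uparrow+q_\downarrow$. The thermodynamic limit of $F/\ell$ is the energy density $e(n,s)$ at density $n$ and spin density $s$. It is even in $s$, and we write $e(n)=e(n,0)$. Placing boxes side by side shows that $e$ is convex and that

$$
F(q_\uparrow,q_\downarrow;\ell)\ge \ell\, e\Big(\frac q\ell,\frac{q_\uparrow-q_\downarrow}{\ell}\Big)\ge\ell\, e(q/\ell).\tag{2}
$$

The pressure is $P(\nu)=\max_{x\ge0}[\nu x-e(x)]$, and we call the maximizer $n(\nu)$. The LDA profile is $\bar n(z)=n(\mu-V(z))$, with $\mu$ fixed by $\int\bar n=N$. Its energy is

$$
E_N^{\rm LDA}=\int[e(\bar n)+V\bar n]\,dz=\mu N-\int P(\mu-V)\,dz .\tag{3}
$$

We set $n_0=\bar n(0)$, $\mathcal E_N=4E_N/N^2$ and $\mathcal E_\infty=4E_N^{\rm LDA}/N^2$. By scaling, $\mathcal E_\infty$ depends only on $\gamma$.

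**Gaudin-Yang and hard-wall methods.** We take two results on the uniform gas from the literature [4–6,8]. To state them, define

$$
a_w(\lambda)=\frac{w/\pi}{\lambda^2+w^2},\qquad S(\lambda)=\frac1{2|g|\cosh(\pi\lambda/g)} .
$$

Set $(\rho_0,T)=(1/2\pi,\;S*a_{g/2})$ for $g>0$, and $(\rho_0,T)=(2/\pi,\;-a_{|g|})$ for $g<0$. For a function $f$ on $[-Q,Q]$, let $f^{\rm dr}$ solve

$$
f^{\rm dr}(\lambda)=f(\lambda)+\int_{-Q}^QT(\lambda-\lambda')f^{\rm dr}(\lambda')\,d\lambda' .
$$

The first result is the equation of state,

$$
n=\rho_0\int_{-Q}^Q1^{\rm dr}\,d\lambda,\qquad e(n)=\rho_0\int_{-Q}^Q\frac{\lambda^2}{2}\,1^{\rm dr}\,d\lambda .\tag{4}
$$

The second is the critical field for $g<0$, which equals half the spin gap:

$$
\Delta(n)\equiv\partial_se(n,0^+)=\epsilon_b-\nu-2\int_{-Q}^Qa_{|g|/2}\,\xi\,d\lambda .\tag{5}
$$

Here $\nu=e'(n)$ and $\xi=(\lambda^2/2-\nu)^{\rm dr}$.

We first extract bounds independent of $g$, using standard dressed-charge identities [19]. Moving one end of the interval outward by $dQ$ changes $\int f\,h^{\rm dr}$ by $f^{\rm dr}h^{\rm dr}dQ$, evaluated at that end. With $Z=1^{\rm dr}(Q)$, this gives $dn/dQ=2\rho_0Z^2$ and $\xi(\pm Q)=0$. Differentiating the last relation gives $Z\,d\nu/dQ=\lambda^{\rm dr}(Q)$. Translating the interval in $\int\lambda\,1^{\rm dr}$ gives $2Z\lambda^{\rm dr}(Q)=n/\rho_0$. Hence $e''=n/(4\rho_0^2Z^4)$.

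For $g>0$ the kernel is positive with total weight $1/2$, so $1\le Z\le2$. For $g<0$ the map $f\mapsto1+Tf$ is a contraction that preserves $0\le f\le1$. Thus $0\le1^{\rm dr}\le1$, and $1/2\le Z\le1$. In both cases, and also for the ideal gas,

$$
\frac{\pi^2}{16}\,n\le e''(n)\le\pi^2n,\qquad e(0)=e'(0)=0 .\tag{6}
$$

It follows that $K\ge0$ and $\mu\asymp N$. For $\nu>0$ we have $n(\nu)\asymp\nu^{1/2}$ and $P(\nu)\asymp\nu^{3/2}$, and both vanish for $\nu\le0$. Integrating Eq. (6) twice gives, for all $\nu$ and all $x\ge0$,

$$
e(x)-\nu x+P(\nu)\ge\frac{\pi^2}{96}\,[x-n(\nu)]^2\,[x+2n(\nu)] .\tag{7}
$$

For $g<0$, the gap decreases with density from $\Delta(0)=\epsilon_b$. To see this, extend $f=1^{\rm dr}$ by zero outside $[-Q,Q]$, so that $f+a_{|g|}*f\le1$ everywhere. Since $a_{|g|/2}=S+S*a_{|g|}$ and $\int S=1/2$, Eq. (5) yields $d\Delta/d\nu=-1+2\int a_{|g|/2}f\le0$. The supporting planes of the convex function $e$ at the point $(n(\nu),0)$ then give, for every $(n,s)$,

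$$
e(n,s)-\nu n+P(\nu)\ge\Delta(n(\nu))\,|s| .\tag{8}
$$

The case $\nu\le0$ follows from the limit $\nu\to0^+$.

We also need a crude bound for a few atoms:

$$
0\le F(q,\ell)-\epsilon_b\,(q\bmod2)\le Cq^3/\ell^2 .\tag{9}
$$

The left inequality follows from Eq. (2), together with Eq. (8) at $\nu=0$ if $g<0$. For the right one, put single atoms ($g\ge0$), or dimers and at most one atom ($g<0$), in separate boxes of length $d\asymp\ell/q$. For a dimer, use the singlet

$$
e^{-|g||z_1-z_2|/2}\cos\frac{\pi(z_1-z_2)}d\,\cos\frac{\pi(z_1+z_2)}d,\qquad |z_1\pm z_2|\le \frac d2 .
$$

Its energy is $(\pi/d)^2(1+\langle\sin^2\rangle/\langle\cos^2\rangle)$. The averages are over $0\le r\le d/2$, with argument $\pi r/d$ and the decreasing weight $e^{-|g|r}$. The energy is therefore at most $2\pi^2/d^2$.

We now insert walls. It is enough to treat compactly supported states $\Psi$, since these approximate any state in energy. Let $N_I$ count the atoms in an interval $I$, and fix a window $J$ of length $d$. For $y\in J$, let $D(y)$ be the distance from $y$ to the nearest atom or end of $J$. Define

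$$
\chi_y(z_1,\dots,z_N)=D(y)/\|D\|,\qquad\|D\|^2=\int_JD(y)^2dy .
$$

This is a symmetric Lipschitz function of the positions, with $\int_J\chi_y^2\,dy=1$. It vanishes when an atom sits at $y$, so $\chi_y\Psi$ has a hard wall there. We choose $y$ at random, with probability density $\|\chi_y\Psi\|^2$. On average the distribution of positions and spins is unchanged, and so is the contact energy. By the IMS localization formula [20], the kinetic energy rises by $\frac12\langle\int_J|\nabla\chi_y|^2dy\rangle$.

If $J$ holds no atoms, this gradient vanishes. If it holds $q\ge1$ atoms, they divide it into lengths $r_0,\dots,r_q$, and

$$
\|D\|^2=\sum_i\frac{r_i^3}{12}\ge\frac{d^3}{12(q+1)^2}.
$$

As $|\nabla D|\le1$, we get $\int_J|\nabla\chi_y|^2dy\le d/\|D\|^2\le48q^2/d^2$. Repeating the step in several windows $J_j$ gives

$$
\overline{\langle K\rangle}\le\langle K\rangle+\frac{24}{d^2}\sum_j\langle N_{J_j}^2\rangle ,\tag{10}
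$$

where the bar averages over all random choices. The coupling does not appear.

The walls cut the line into pieces, and the energy is a sum over them. Measuring the numbers $q_{j\uparrow},q_{j\downarrow}$ in each piece does not change the mean energy, and we include this measurement among the random choices. In a given outcome, piece $j$ holds $q_j$ atoms, and $K_j$ denotes its share of $\langle K\rangle$.

We call a *comb* the family of windows $J_j=[u+j\ell,\,u+j\ell+d]$, with $\ell\ge2d$ and $u$ uniform in $[0,\ell]$. Consider first $\ell=2d$. Each piece then has length at most $3d$ and contains the interval of length $d$ between two windows. Equations (2), (6) and (10) give

$$
\langle K\rangle\ge\frac1{2d^3}\int du\,\Big\langle\frac{\pi^2}{864}N_{[u,u+d]}^3-24N_{[u,u+d]}^2\Big\rangle .
$$

Now use $\frac{\pi^2}{864}x^3-24x^2\ge x^2-Cx$ for $x\ge0$, and $\int N_{[u,u+d]}\,du=dN$. The result is a bound of Lieb-Thirring type [21], with energies measured from the dimer threshold:

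$$
\int du\,\langle N_{[u,u+d]}^2\rangle\le C\big(d^3\langle K\rangle+dN\big).\tag{11}
$$

Inserting it in Eq. (10) shows that any comb satisfies

$$
\overline{\textstyle\sum_jK_j}\le\langle K\rangle+\frac{Cd}{\ell}\Big(\langle K\rangle+\frac N{d^2}\Big).\tag{12}
$$

Our last tool is the energy of one box:

$$
\Omega(\nu,\ell)\equiv\min_q[F(q,\ell)-\nu q]\le-\ell P(\nu)+C\max(\nu,0).\tag{13}
$$

To prove it for $\nu>0$, set $d=\nu^{-1/2}$. If $\ell<3d$, the choice $q=0$ suffices, as it does for $\nu\le0$. Otherwise, apply a comb of period $\ell-d$ to the ground state of a very long box at density $n(\nu)$. No piece is longer than $\ell$, so each has $K_j-\nu q_j\ge\Omega$. In the thermodynamic limit Eq. (12) gives $\Omega\le-(\ell-d)P+Cd\,(e+n\nu)$, which implies Eq. (13).

By Eqs. (2), (7) and (13), every minimizing $q$ obeys

$$
|q-\ell n(\nu)|\le C\sqrt{\ell n(\nu)} .\tag{14}
$$

**Results.** We begin with the energy. For every $N$ and every real $\gamma$,

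$$
\boxed{\;|\mathcal E_N(\gamma)-\mathcal E_\infty(\gamma)|\le C\,N^{-2/3}.\;}\tag{15}
$$

This proves the conjecture of Ref. [9] for the balanced gas. Being uniform, it also allows $\gamma$ to vary with $N$ in any way.

For bounded $N$, all the inequalities claimed in this section follow from $K\ge0$ and Eq. (9). We therefore take $N$ large, and fix $\ell=N^{1/6}$ and $d=N^{-1/2}$.

For the upper bound, we leave a central region $|z|<w$ empty for later use, with $0\le w\le\sqrt N$. We shall place $N'\le\int_{|z|>w}\bar n$ atoms outside it, where $N'$ is even if $g<0$. Tile $|z|>w$ by boxes of length $\ell$ and centers $t_j$. Fill box $j$ with a minimizer of $\Omega(\nu-V(t_j),\ell)$, using equal numbers in mirror boxes. Choose each box state with $q_\uparrow\ge q_\downarrow$ and with definite parity about $t_j$. Its trap energy is then at most $q_j[V(t_j)+\ell^2/8]$.

The total number of atoms is even. It is zero at $\nu=0$ and, by Eq. (14), exceeds $N$ at some $\nu\le CN$. If we update one mirror pair at a time as $\nu$ grows, Eq. (14) also limits each jump to $CN^{1/3}$. We can therefore stop at most $CN^{1/3}$ atoms short of $N'$. The missing atoms go just outside the occupied boxes, in cells of length $d$, singly or as dimers. Each costs at most $CN$ by Eq. (9).

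At most $CN^{1/3}$ boxes have $\nu>V(t_j)$. By Eq. (13), the energy of this state is at most

$$
\nu N'-\ell\sum_jP(\nu-V(t_j))+CN^{4/3}.
$$

The derivative $\partial_zP(\nu-V)=-z\,n(\nu-V)$ has total variation at most $CN$. Replacing the midpoint sum by an integral thus costs at most $C\ell^2N=CN^{4/3}$. Since $-P(\nu-V)\le e(\bar n)-(\nu-V)\bar n$ and $\nu\ge0$, the energy is at most

$$
\int_{|z|>w}[e(\bar n)+V\bar n]\,dz+CN^{4/3}.\tag{16}
$$

Setting $w=0$ and $N'=N$ gives $E_N\le E_N^{\rm LDA}+CN^{4/3}$.

For the lower bound, apply the comb $(\ell,d)$ to an arbitrary state. Now let $t_j$ be the midpoint between the centers of $J_j$ and $J_{j+1}$. For an atom at $z$, the nearest $t_j$ is uniformly distributed within $\ell/2$ of $z$, so $V(t_j)$ has mean $V(z)+\ell^2/24$. The atom can belong to a different piece only if it lies in a window. This has probability $d/\ell$, and it changes $V(t_j)$ by at most $\ell(|z|+d)$. Using $d|z|\le(d/\ell)V(z)+d\ell/2$, we obtain

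$$
\overline{\textstyle\sum_jq_jV(t_j)}\le(1+d/\ell)\Big\langle\sum_iV(z_i)\Big\rangle+CN\ell^2 .
$$

Put $L=\ell+d$ and $\nu_j=\mu-V(t_j)$, and define the excess energy of piece $j$ as

$$
X_j=K_j-\nu_jq_j+LP(\nu_j).
$$

No piece is longer than $L$. With $n_j=\bar n(t_j)$, Eqs. (2) and (7) give

$$
X_j\ge c\,L\,(q_j/L-n_j)^2\,(q_j/L+2n_j)\ge0 .\tag{17}
$$

The average over $u$ turns $\sum_jP(\nu_j)$ into $\ell^{-1}\int P(\mu-V)\,dz$. Combining this with Eqs. (3) and (12), we find

$$
\overline{\textstyle\sum_jX_j}\le(1+CN^{-2/3})\langle\mathcal H\rangle-E_N^{\rm LDA}+CN^{4/3}.\tag{18}
$$

The left side is nonnegative and $E_N^{\rm LDA}\le CN^2$, so Eq. (15) follows. We have also shown that any state with $\langle\mathcal H\rangle\le E_N+1$ satisfies

$$
\overline{\textstyle\sum_jX_j}\le CN^{4/3}.\tag{19}
$$

We next examine pairing, for $g<0$. Let $\Delta_{N,k}=(E_{N,k}-E_N)/2k$ be the energy per unpaired atom, and let $\Delta_\infty=\Delta(n_0)$. The ratio $\Delta_\infty/N$ depends only on $\gamma$. For all $N$, $k\ge1$ and $g<0$,

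$$
\Delta_{N,k}\ge(1-CN^{-2/3})\,\Delta_\infty-CN^{4/3}/k .\tag{20}
$$

Moreover, at fixed $\gamma<0$,

$$
\Delta_{N,k}=\Delta_\infty+o(N)\qquad\text{for }N^{1/3}\ll k\ll N .\tag{21}
$$

This establishes the pair-breaking threshold that Orso obtained by assuming the LDA [8].

Since $\nu_j\le\mu$ and $\Delta$ decreases with density, Eq. (8) gives $X_j\ge\Delta_\infty(q_{j\uparrow}-q_{j\downarrow})$. Summing over $j$ and using Eqs. (18) and (15) proves Eq. (20).

For the matching upper bound, fix $\theta>0$. By the definitions of $\Delta$ and $e$, there are integers $q_\uparrow>q_\downarrow$ with even sum $q$ such that

$$
F(q_\uparrow,q_\downarrow;q/n_0)\le(q/n_0)\,e(n_0)+(q_\uparrow-q_\downarrow)(\Delta_\infty+\theta N).
$$

By scaling, they can be chosen independently of $N$. Fill $|z|<w$ with $\lceil2k/(q_\uparrow-q_\downarrow)\rceil$ such boxes, so that $w=O(k/\sqrt N)$. They hold $2wn_0\ge\int_{-w}^w\bar n$ atoms, so Eq. (16) applies to the rest. The resulting state has $N_\uparrow-N_\downarrow\ge2k$.

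Equation (6) gives $e(n_0)-e(\bar n(z))\le Cn_0z^2$. Flattening the central density therefore costs $O(n_0w^3)=O(k^3/N)$, including the trap energy. Hence

$$
E_{N,k}-E_N\le2k(\Delta_\infty+\theta N)+O(N^{4/3}+k^3/N).
$$

As $\theta$ is arbitrary, Eq. (21) follows.

That $n_0$ is the *interacting* central density matters even as $\gamma\to0^-$. The weak-coupling forms for the uniform gas are [6,22]

$$
e'(n)=\frac{\pi^2n^2}{8}+\frac{gn}{2}+O(g^2),\qquad \Delta(n)\simeq\pi n^2\sqrt{\frac{|g|}{\pi n}}\;e^{\pi^2n/2g}.
$$

The first gives $n(\nu)=2\sqrt{2\nu}/\pi-2g/\pi^2+O(g^2/\sqrt\nu)$. Normalizing the profile then yields

$$
n_0=\frac{2\sqrt N}{\pi}\Big[1-\Big(1-\frac2\pi\Big)\frac{\gamma}{\pi^2}+O(\gamma^2)\Big].
$$

The $O(\gamma)$ shift is divided by $\gamma$ in the exponent of the gap, so it survives. With $E_F=N/2$,

$$
\Delta_\infty\simeq e^{2/\pi-1}\times8E_F\sqrt{\frac{-\gamma}{2\pi^3}}\;e^{\pi^2/\gamma}.\tag{22}
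$$

The expression used in Refs. [10,11] is evaluated at the ideal-gas density and lacks the first factor.

We come to the chemical potential. Subtracting Eq. (15) at neighboring $N$ gives no useful information. Nevertheless, for each $N$,

$$
|E_{N+2}-E_N-2\mu|\le CN^{11/15}\quad(\text{all }g),\tag{23}
$$

$$
|E_{N+1}-E_N-\mu|\le CN^{11/15}\quad(g\ge0).\tag{24}
$$

For repulsion, the even-odd staggering $\Delta_N=E_N-(E_{N+1}+E_{N-1})/2$ of Ref. [10] thus obeys $|\Delta_N|/E_F\le CN^{-4/15}$.

The idea is to add or remove atoms near the edge, where walls are cheap. Take a state with $\langle\mathcal H\rangle\le E_N+1$. Set $\eta=AN^{11/15}$, with $A$ a large constant, and consider the layer

$$
\Lambda=\{z>0:\ \eta\le\mu-V(z)\le4\eta\}.
$$

Its width is $|\Lambda|\asymp\eta/\sqrt N\gg\ell$, and $|\Lambda|\eta^{3/2}\asymp A^{5/2}N^{4/3}$. Across one piece in this region, $V$ changes by $O(N^{2/3})\ll\eta$.

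We first show that the layer is populated. At least $c|\Lambda|/\ell$ pieces have $t_j>0$ and $2\eta\le\nu_j\le3\eta$, and all of them lie in $\Lambda$. By Eq. (17), any of them with $q_j<Ln_j/2$ has $X_j\ge c\ell\eta^{3/2}$. For $A$ large, Eq. (19) allows this for at most half of them on average. Therefore $\langle N_\Lambda\rangle\ge c|\Lambda|\sqrt\eta$.

We next show that it is not crowded. Pieces in or adjacent to $\Lambda$ have $0\le\nu_j\le5\eta$. By Eq. (2), they satisfy

$$
K_j\le2X_j+LP(2\nu_j),\qquad \eta q_j\le K_j+LP(\eta).
$$

Summed over these pieces, Eq. (19) gives $\overline{\sum K_j}\le C|\Lambda|\eta^{3/2}$ and $\overline{\sum q_j}\le C|\Lambda|\eta^{1/2}$.

Let $r=B/\sqrt\eta\ll\ell$, with $B$ a constant. Choose $x$ uniformly among the points for which $[x,x+r]$ meets $\Lambda$. An interval of length $3r$ meets at most two pieces, and Eq. (11) applies to each piece separately. Hence

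$$
\overline{\langle N_{[x,x+r]}\rangle}\ge cB,\qquad\overline{\langle N^2_{[x-r,x+2r]}\rangle}\le C(B^3+B).
$$

Fix $B$ so that the first bound is at least 3, and call the second bound $q_0$. Both concern only the distribution of positions, so they also hold in the uncut state.

Return to that state and insert just two walls, in $[x-r,x]$ and $[x+r,x+2r]$. By Eq. (10), the mean energy rises by at most $C\eta$. The number $q$ of atoms between the walls has $\overline q\ge3$ and $\overline{q^2}\le q_0$. Thus

$$
3\le1+q_0\,{\rm Prob}(2\le q\le q_0)+\overline{q^2}/q_0 ,
$$

and the probability is at least $1/q_0$. Every outcome has energy at least $E_N$. Some outcome with $2\le q\le q_0$ must therefore have energy at most $E_N+C\eta$.

In that outcome, the cell between the walls has length at least $r$, and $|V-\mu|\le5\eta$ inside it. Replace its content by $q\pm2$ atoms in the ground state of $K$, leaving the rest unchanged. The parity term in Eq. (9) is the same before and after, so

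$$
E_{N\pm2}\le E_N\pm2\mu+C\eta .
$$

For $g\ge0$ we may equally use $q\pm1$ atoms. Equation (6) implies $d\mu/dN\asymp1$. Addition at $N$, combined with removal at $N+2$ or $N+1$, now proves Eqs. (23) and (24).

The last quantity is the density profile. In the ground state, at every coupling,

$$
\Big\langle\,\sup_I\Big|N_I-\int_I\bar n\,dz\Big|\,\Big\rangle\le CN^{2/3},\tag{25}
$$

where $I$ runs over all intervals. The supremum is inside the expectation value, so this is a statement about single measurements of the atomic positions.

To prove it, note that $\int_{\bar n>0}dz/\bar n\le C$. Equations (17) and (19) and the Cauchy-Schwarz inequality give

$$
\overline{\sum_{n_j>0}|q_j-Ln_j|}\le C\Big(\overline{\sum_jX_j}\Big)^{1/2}\Big(\overline{\sum_{n_j>0}L/n_j}\Big)^{1/2}\le CN^{2/3}.
$$

Since $\sum_jq_j=N\le\overline{\sum_jLn_j}$, the pieces with $n_j=0$ hold at most $CN^{2/3}$ atoms on average. For any $I$, the two boundary pieces and the Riemann sum for $\int_I\bar n$ add an error of at most $C\ell n_0\le CN^{2/3}$. This gives Eq. (25).

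In conclusion, the convergence of the trapped 1D Fermi gas to the GY+LDA description holds at every coupling, with uniform error bounds for the energy, the pair addition energy and the density. The proof uses integrability only through the uniform-gas formulas (4) and (5), and the harmonic form of the trap only in elementary estimates.

Two questions remain open. First, our constants are not optimized, and the exponents are unlikely to be sharp: the data of Ref. [10] converge faster than Eq. (15) requires. The bounds therefore complement numerical results at a few tens of atoms rather than replace them. Second, Eq. (21) needs $k\gg N^{1/3}$. We have not shown that the attractive gap $\Delta_N$ of a single unpaired atom tends to the same $\Delta_\infty$, since one wall at the trap center already costs an energy of order $E_F$.

**References**

[1] F. Serwane *et al.*, Science **332**, 336 (2011).

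[2] A. N. Wenz *et al.*, Science **342**, 457 (2013).

[3] G. Zürn *et al.*, Phys. Rev. Lett. **111**, 175302 (2013).

[4] M. Gaudin, Phys. Lett. A **24**, 55 (1967).

[5] C. N. Yang, Phys. Rev. Lett. **19**, 1312 (1967).

[6] X.-W. Guan, M. T. Batchelor, and C. Lee, Rev. Mod. Phys. **85**, 1633 (2013).

[7] G. E. Astrakharchik, D. Blume, S. Giorgini, and L. P. Pitaevskii, Phys. Rev. Lett. **93**, 050402 (2004).

[8] G. Orso, Phys. Rev. Lett. **98**, 070402 (2007).

[9] C. N. Yang, arXiv:0906.4593; Z.-Q. Ma and C. N. Yang, arXiv:0909.0305.

[10] T. Grining, M. Tomza, M. Lesiuk, M. Przybytek, M. Musiał, R. Moszynski, M. Lewenstein, and P. Massignan, Phys. Rev. A **92**, 061601(R) (2015), arXiv:1507.03174.

[11] J. Hofmann, A. M. Lobos, and V. Galitski, Phys. Rev. A **93**, 061602(R) (2016).

[12] E. K. Laird, Z.-Y. Shi, M. M. Parish, and J. Levinsen, arXiv:1707.07781.

[13] P. Le Doussal, N. R. Smith, and N. Argaman, arXiv:2311.09013.

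[14] E. H. Lieb, R. Seiringer, and J. Yngvason, Commun. Math. Phys. **244**, 347 (2004).

[15] M. Lewin, E. H. Lieb, and R. Seiringer, Pure Appl. Anal. **2**, 35 (2020).

[16] N. Mietzsch, J. Math. Phys. **61**, 113503 (2020).

[17] J. Agerskov, R. Reuvers, and J. P. Solovej, arXiv:2509.00536.

[18] T. Gamet, arXiv:2602.21640.

[19] V. E. Korepin, N. M. Bogoliubov, and A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions* (Cambridge University Press, 1993).

[20] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987), Ch. 3.

[21] E. H. Lieb and W. E. Thirring, Phys. Rev. Lett. **35**, 687 (1975).

[22] J. N. Fuchs, A. Recati, and W. Zwerger, Phys. Rev. Lett. **93**, 090408 (2004).
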